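\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\yes}{$\checkmark$}
\newcommand{\no}{$\times$}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
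\DeclareMathOperator{\rk}{rank}

\title{Torelli theorems for bidouble covers\\ of rational surfaces with K3 quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{14C34, 14E20, 14J28, 14J29}
\keywords{Bidouble covers, K3 surfaces, surfaces of general type, Torelli problems, integral Hodge structures}

\begin{abstract}
Let $X\ra Y$ be a smooth $(\Z/2\Z)^2$-cover of a rational surface such that one intermediate quotient is a K3 surface and each of the other two is a K3 surface or has $p_g=0$. Garbagnati and Penegini classified these covers for $Y$ minimal and proved the Infinitesimal Torelli Property in some cases. We allow any rational $Y$ and decide this property for every minimal $X$. We show that the surfaces with $p_g\geq 2$ and ample canonical class form twenty families, and we solve the global Torelli problem for each of them. The period map is injective on eleven families, generically injective but not injective on four, and not generically injective on the other five. The main tool is a description of the integral cohomology of $X$ in terms of the intermediate quotients.
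\end{abstract}

\maketitle

\section{Introduction}

Let $\pi\colon X\ra Y$ be a bidouble cover of smooth projective surfaces, that is, a finite Galois cover with group $G=\{1,\sigma_1,\sigma_2,\sigma_3\}\simeq(\Z/2\Z)^2$. The surfaces $Y_i=X/\sigma_i$ fit in a diagram of double covers
\[
\xymatrix{
&X\ar[dl]_{p_1}\ar[d]^{p_2}\ar[dr]^{p_3}\\
Y_1\ar[dr]_{\pi_1}&Y_2\ar[d]^{\pi_2}&Y_3\ar[dl]^{\pi_3}\\
&Y}
\]
We call the cover \emph{admissible} if $Y$ is rational, each $Y_i$ is a (nodal) K3 surface or has $p_g=0$, and at least one $Y_i$ is a K3 surface. Then $p_g(X)$ is the number of K3 quotients, and these quotients account for the rational transcendental cohomology of $X$.

Garbagnati and Penegini \cite[Theorem 1.1]{GP} list the admissible covers with $Y$ minimal, and prove the Mumford--Tate conjecture for many of them. Related families appear in \cite{G,Lat,FP}, and the classification and the Mumford--Tate conjecture have since been extended to $(\Z/p\Z)^k$-covers of the plane in \cite{FPU}.

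Much less is known on the Torelli problems. For $p_g=1$ one meets the classical counterexamples of Kunev, Catanese and Todorov, see \cite{Cat79,T,Mor}. For $p_g=2$, Pearlstein and Zhang \cite{PZ} prove the Infinitesimal Torelli Property and a generic Torelli theorem for the covers of $\PP^2$ branched on a quintic and two lines; their period map remembers the action of $G$. The Infinitesimal Torelli Property is obtained in \cite{GP} for three more families with $p_g=2$. It is left open there for the remaining ones and for all those with $p_g=3$, such as the covers branched on three plane cubics. A generic Torelli theorem up to two possibilities, also based on K3 quotients, is proved for certain $(\Z/2\Z)^4$-covers in \cite{FNWZ}.

In this work we remove the minimality of $Y$, settle the infinitesimal problem, and determine for which families the period map is injective. Let $\Lambda_X$ be $H^2(X,\Z)$ modulo torsion. A \emph{polarized Hodge isometry} $\Lambda_X\ra\Lambda_{X'}$ is an isometry which preserves the Hodge decomposition and sends $K_X$ to $K_{X'}$. It is not required to commute with $G$. A family satisfies \emph{global Torelli} (GT) if any two members related by such an isometry are isomorphic surfaces. It satisfies \emph{generic global Torelli} (GGT) if this holds whenever one of the two members is very general. Our results are collected in the next theorem.

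\begin{theorem}\label{main}
Let $X\ra Y$ be an admissible cover of any smooth rational surface, and let $D_1,D_2,D_3$ be its branch divisors.
\begin{enumerate}
\item If $X$ is minimal of general type, then $q(X)=0$ and
\[
(p_g,K_X^2)\in\{(1,d),(2,d): 1\leq d\leq 8\}\cup\{(3,d):2\leq d\leq 9\}.
\]
All these pairs occur. The covers with $p_g\geq2$ and $K_X$ ample form the twenty families of Table \ref{table} (see Theorem \ref{thm:class}).

\medskip

\item If $p_g=1$ and $X$ is minimal, the Infinitesimal Torelli Property (ITP) holds if and only if $K_X=0$. If $p_g=2$ and $p_g(Y_1)=0$, the kernel of the infinitesimal period map is isomorphic to the space of vector fields on $Y$ tangent to $D_1$. If $p_g=3$, the ITP always holds (see Theorem \ref{thm:itp}).

\medskip

\item Global Torelli holds for the eleven families
\[
\I_1,\ \I_4,\ \II_2,\ \II_3,\ \IV_2,\dots,\IV_7,\ \IV_8'
\]
and fails for the other nine (see Theorems \ref{thm:global} and \ref{thm:fail}).

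\medskip

\item Among these nine, generic global Torelli holds for $\II_4$, $\II_5$, $\IV_8$, $\IV_9$ and fails for $\II_6$, $\III_5,\dots,\III_8$ (see Theorems \ref{thm:generic} and \ref{thm:fail}).

\medskip

\item The Mumford--Tate conjecture for $H^2(X)$ and the Tate conjecture hold for every admissible cover (see Proposition \ref{prop:mt}).
\end{enumerate}
\end{theorem}

\begin{table}[!ht]
\begin{tabular}{|c||c|c|c||c|c||c|c|c|}\hline
family&$Y$&$H$&$D_1$&$p_g$&$\nu$&ITP&GGT&GT\\ \hline
$\I_1$&$\PP^2$&$\ell$&quintic&2&5&\yes&\yes&\yes\\
$\I_4$&$\PP^2$&$2\ell$&quartic&2&8&\yes&\yes&\yes\\ \hline
$\II_2$&$\FF_0$&$C+F$&genus 4&2&6&\yes&\yes&\yes\\
$\II_3$&$\FF_1$&$C+2F$&genus 3&2&7&\yes&\yes&\yes\\
$\II_4$&$\FF_0$&$C+2F$&genus 2&2&8&\yes&\yes&\no\\
$\II_5$&$\FF_1$&$C+3F$&genus 1&2&9&\yes&\yes&\no\\
$\II_6$&$\FF_0$&$C+3F$&genus 0&2&10&$\checkmark^*$&\no&\no\\ \hline
$\III_5$&$\FF_3$&$C+4F$&$C\,\sqcup$ genus 2&2&9&\yes&\no&\no\\
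$\III_6$&$\FF_2$&$C+4F$&$C\,\sqcup$ genus 1&2&10&\yes&\no&\no\\
$\III_7$&$\FF_1$&$C+4F$&$C\,\sqcup$ genus 0&2&11&\no&\no&\no\\
$\III_8$&$\FF_0$&$C+4F$&three sections&2&12&\no&\no&\no\\ \hline
$\IV_d$, $2\leq d\leq7$&del Pezzo, $K_Y^2=d$&$-K_Y$&genus 1&3&$d$&\yes&\yes&\yes\\
$\IV_8'$&$\FF_0$&$-K_Y$&genus 1&3&8&\yes&\yes&\yes\\
$\IV_8$&$\FF_1$&$-K_Y$&genus 1&3&8&\yes&\yes&\no\\
$\IV_9$&$\PP^2$&$-K_Y$&genus 1&3&9&\yes&\yes&\no\\ \hline
\end{tabular}
\medskip
\caption{Here $D_2,D_3\in|H|$ and $D_1\in|-2K_Y-H|$. The subscript of a family is $K_X^2$, and $\nu$ is the number of nodes of each K3 quotient. $^*$Except when $D_1$ is the graph of $y\mapsto y^3$ in suitable coordinates.}\label{table}
\end{table}

The ten families of Table \ref{table} with $Y$ minimal are in \cite{GP}, and several of the others occur there as resolutions of singular covers. Part (5) follows from the argument of \cite{GP}, once one observes that the hypothesis made there on the Picard numbers is not needed. The core of the paper is (2)--(4). Part (3) concerns every member of the family and forgets the group action, so already for $\I_1$ it strengthens the theorem of \cite{PZ}.

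As in \cite{PZ}, we apply the Torelli theorem to the K3 quotients. These quotients alone do not determine $X$. The missing information is the way their lattices are glued inside $\Lambda_X$, and we compute it in Proposition \ref{prop:lattice}. This gives both a $G$-equivariant Torelli theorem and the counterexamples. We then remove the equivariance by applying Sylow's theorem to the finite group of polarized Hodge isometries.

Parts (3) and (4) compare members of one family. We make no claim on deformations of $X$ which are not bidouble covers, nor on global Torelli when $K_X$ is not ample. For $p_g=1$ and $Y$ not minimal we determine the invariants but do not list the families.

The paper is organized as follows.

Section \ref{sec:prel} contains the facts we use on bidouble covers, involutions and K3 surfaces.

In Section \ref{sec:general} we prove parts (1), (2) and (5) of Theorem \ref{main} and describe the lattice $\Lambda_X$. The remaining sections treat the families according to the behaviour of their period map.

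In Section \ref{sec:global} we prove the global Torelli theorem, in Section \ref{sec:fail} we construct the counterexamples, and in Section \ref{sec:generic} we prove the generic Torelli theorem for the four intermediate families.

\medskip

\textbf{Notation and conventions.}

The ground field is $\CC$, and surfaces are connected and projective. A nodal surface is called a K3 surface if its minimal resolution is one. The tangent sheaf is denoted by $\Theta$. When the indices $i,j,k$ occur together, $\{i,j,k\}=\{1,2,3\}$.

The class of a line in $\PP^2$ is $\ell$. On the Hirzebruch surface $\FF_n$, $F$ is a fibre and $C$ is a section with $C^2=-n$.

Homology has integral coefficients unless otherwise stated. On a smooth surface we identify $H_2$ with $H^2$. The dual of a lattice $U$ is $U^\vee$. Objects attached to a second cover $X'$ carry a prime, and we write $\Lambda=\Lambda_X$, $\Lambda'=\Lambda_{X'}$.

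\section{Preliminaries}\label{sec:prel}

Here we fix the notation on bidouble covers and state the standard results used later.

\subsection{Bidouble covers}
We refer to \cite{Cat84,Par}. A bidouble cover of a smooth rational surface $Y$ is determined by effective divisors $D_1,D_2,D_3$ with $D_j+D_k\sim 2L_i$. One has $\pi_*\oo_X=\oo_Y\oplus\bigoplus_i\oo_Y(-L_i)$, where $G$ acts on $\oo_Y(-L_i)$ by the non-trivial character $\chi_i$ with $\chi_i(\sigma_i)=1$. The surface $X$ is smooth exactly when the $D_i$ are smooth and $D=D_1+D_2+D_3$ is reduced with normal crossings.

The involution $\sigma_i$ fixes the smooth curve $R_i=\pi^{-1}(D_i)$ and the points of $R_j\cap R_k$. The double cover $\pi_i$ is branched on $D_j\cup D_k$, and $Y_i$ has a node over each point of $D_j\cap D_k$. Let $Z_i$ be the blow up of $Y$ at $D_j\cap D_k$. The minimal resolution $S_i$ of $Y_i$ is the double cover of $Z_i$ branched on the strict transforms $D_j\sqcup D_k$. We denote its involution by $\iota$, and we write $\pi_i$ also for the map $S_i\ra Y$.

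The quotient $Y_i$ is a K3 surface if and only if $L_i=-K_Y$. For an admissible cover let $I$ be the set of such indices. We number the divisors so that $I$ is $\{3\}$, $\{2,3\}$ or $\{1,2,3\}$, and we let $H$ be the class of $D_3$. For $i\in I$ the $2$-form of $Y_i$ pulls back to a form $\omega_i$ with divisor $R_i$. These forms are a basis of $H^0(K_X)$, and
\begin{equation}\label{eq:K}
2K_X=\pi^*H,\qquad K_X^2=H^2 .
\end{equation}

\begin{rem}\label{rem:unique}
Let $X$ be of general type and $i\in I$. Then $\sigma_i$ is the only involution of $X$ fixing the divisor of $\omega_i$ pointwise. Indeed $\Aut(X)$ is finite, and a finite group fixing a curve pointwise is cyclic.
\end{rem}

\subsection{Involutions}\label{subsec:inv}
We need some Smith theory, see \cite[Chapters III and VII]{Bre}. Let $\iota$ be a simplicial involution of a connected compact polyhedron $A$. We triangulate so that the quotient map $q\colon A\ra B$ is simplicial and the fixed locus $A^\iota$ is a subcomplex. Let $C^-(A)=(1-\iota)C(A)$ be the kernel of $q_*$ on simplicial chains. If $H_3(B)=0$, then $H_2(C^-(A))=\ker(H_2(A)\ra H_2(B))$. In this case $(1-\iota)c\mapsto q_*c$ defines a homomorphism
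\begin{equation}\label{eq:mu}
\mu\colon\ker\big(H_2(A)\ra H_2(B)\big)\longrightarrow H_2(B,A^\iota;\Z/2),
\end{equation}
which is functorial for equivariant maps.

\begin{lemma}\label{lem:onto}
If $A^\iota\neq\emptyset$ and $H_1(A,A^\iota)=0$, then $q_*\colon H_2(A)\ra H_2(B)$ is surjective.
\end{lemma}
\begin{proof}
The map $1-\iota\colon C(A,A^\iota)\ra C^-(A)$ is surjective, with kernel isomorphic to $C(B,A^\iota)$. Since $H_0(B,A^\iota)=0$, we get $H_1(C^-(A))=0$. The cokernel of $q_*$ embeds in this group.
\end{proof}

Now let $\tau$ be an involution of a smooth regular surface $X$, whose fixed locus consists of a curve $R$ and of $k$ isolated points. Let $\Lambda^{\pm\tau}$ be its eigenlattices. The holomorphic Lefschetz formula, the $G$-signature theorem \cite{AS} and \cite[Section VII.7]{Bre} give
\begin{equation}\label{eq:lef}
k=K_XR+4+4\tr(\tau|H^0(K_X)),\qquad R^2=\sign\Lambda^{\tau}-\sign\Lambda^{-\tau},\qquad v\cdot\tau v\equiv v\cdot R \bmod 2
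\end{equation}
for all $v\in\Lambda$. In particular, if $X$ is a regular admissible cover, every K3 quotient has
\begin{equation}\label{eq:nu}
\nu=K_X^2+12-4p_g(X)
\end{equation}
nodes.

\begin{lemma}\label{lem:smith}
Assume that $\tau$ has a fixed point. Let $\epsilon=\dim H^1(X,\Z/2)$ and let $\lambda(\tau)$ be the rank of $1+\tau$ on $\Lambda/2\Lambda$. Then the total Betti number of the fixed locus is at least $b_2(X)+2-2\lambda(\tau)-4\epsilon$.
\end{lemma}
\begin{proof}
Consider the Borel spectral sequence $E_2^{p,q}=H^p(\langle\tau\rangle,H^q(X,\Z/2))$. For $p\gg0$ the number in question is $\sum_q\dim E_\infty^{p,q}$. The rows $q=0,4$ survive, because there is a fixed point. The space $H^2(X,\Z/2)$ has dimension $b_2+2\epsilon$ and has $\Lambda/2\Lambda$ as a subquotient. So $1+\tau$ has rank at most $\lambda(\tau)+2\epsilon$ on it, and $\dim E_2^{p,2}\geq b_2-2\lambda(\tau)-2\epsilon$. The differentials from row $3$ and to row $1$ lower this dimension by at most $\epsilon$ each.
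\end{proof}

The dual of the target of \eqref{eq:mu} can be described by line bundles. Let $B$ be a smooth, possibly disconnected, curve on a smooth rational surface $Y$. Given $L\in\Pic(Y)$ and $M\in\Pic(B)$ with $2M=L|_B$, let
\[
w(L,M)\in H^2(Y,B;\Z/2)
\]
be the obstruction to extending $M$ to a topological square root of $L$, i.e.\ the relative second Stiefel--Whitney class. It is functorial and lifts $c_1(L)$ mod $2$. Changing $M$ by a $2$-torsion bundle changes it by the corresponding element of $H^1(B,\Z/2)\subset H^2(Y,B;\Z/2)$. The exact sequence of the pair therefore gives the following.

\begin{lemma}\label{lem:w}
The class of $L$ modulo $2$ lifts to $H^2(Y,B;\Z/2)$ if and only if $L$ has even degree on every component of $B$. In this case $M\mapsto w(L,M)$ is a bijection from the square roots of $L|_B$ to the lifts. \qed
\end{lemma}

\subsection{K3 surfaces}
We use the following results.
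\begin{itemize}
\item[(K1)] A K3 surface contains at most $16$ disjoint $(-2)$-curves. A non-empty set of disjoint $(-2)$-curves whose sum is divisible by $2$ has $8$ or $16$ elements \cite{N1}.
\item[(K2)] The invariant lattice of a non-trivial symplectic automorphism of finite order has corank at least $8$ \cite{N2}.
\item[(K3)] K3 surfaces with Hodge isometric $H^2$ are isomorphic. Suppose that a Hodge isometry $\psi$ sends a nef and big class $h$ to a nef class. Then there is a unique $w$, in the group generated by the reflections in the $(-2)$-curves orthogonal to $h$, such that $\psi\circ w$ is induced by an isomorphism. An isomorphism is determined by its action on $H^2$ \cite[Chapters 7, 8 and 15]{Huy}.
\item[(K4)] Every isometry between the discriminant forms of two even, indefinite, $2$-elementary lattices of the same signature is induced by an isometry of the lattices \cite[Theorems 3.6.2 and 3.6.3]{N3}.
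\end{itemize}

\section{General results on admissible covers}\label{sec:general}

We first classify the covers and compute the kernel of the infinitesimal period map. Then we describe the integral Hodge structure, and we close with the Mumford--Tate conjecture.

\subsection{The classification}

\begin{theorem}\label{thm:class}
Part (1) of Theorem \ref{main} holds.
\end{theorem}
\begin{proof}
Let $X$ be minimal of general type, so that $H$ is nef and big. Since $H^1(\oo_X(-R_3))=0$, the space $H^1(\oo_X)$ embeds in $H^1(\oo_{R_3})$, on which $\sigma_3$ acts trivially. Hence $q(X)=q(Y_3)=0$.

\medskip

{\bf The case $p_g=1$.} By \eqref{eq:nu} and (K1), $K_X^2\leq 8$. The examples are Todorov surfaces, cf.\ \cite{T}. On $\FF_0$ let $D_3$ be a general curve of bidegree $(2,2)$, let $D_1$ be four fibres of one ruling, and let $D_2$ be four fibres of the other. Fix $0\leq m\leq7$. Choose $m+1$ of the eight fibres in a chain, alternating the rulings, so that consecutive ones meet on $D_3$. Choose the first one and the remaining ones generally. Then exactly $m$ points of $D_1\cap D_2$ lie on $D_3$. Blowing them up and taking strict transforms gives an admissible cover with $p_g=1$, with $H$ nef and $H^2=8-m$.

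\medskip

{\bf The case $p_g=3$.} Here $D_i\sim-K_Y$ for all $i$, so $K_X^2=K_Y^2\leq9$. Noether's inequality gives $K_X^2\geq2$. The class $K_X$ is ample exactly when $Y$ is a del Pezzo surface. In degree at least $2$ the system $|-K_Y|$ is free, so all nine families exist.

\medskip

{\bf The case $p_g=2$.} Here $D_2\sim D_3\sim L_1\sim H$ and $D_1\sim-2K_Y-H$. The curve $D_2$ is connected, of genus $h^0(K_Y+H)=p_g(Y_1)=0$. So $(K_Y+H)H=-2$.

Contract successively the $(-1)$-curves orthogonal to $H$; there are none if $K_X$ is ample. On the resulting surface $H$ is nef and big, $K+H$ is not nef, and the push-forward of $D_1$ is a reduced member of $|-2K-H|$. By the cone theorem, either the surface is $\PP^2$ and $H\in\{\ell,2\ell\}$, or it is $\FF_n$ and $H=C+bF$ with $b\geq n$.

In the latter case $D_1\sim3C+(2n+4-b)F$ and $D_1C=4-n-b$. If this number is negative, then $C$ is a simple component of $D_1$, and $(D_1-C)C=4-b\geq0$. So in any case $b\leq4$ and $K_X^2=2b-n\leq8$.

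If $K_X$ is ample, then $b>n$, and the smoothness of $D_1$ forces $n+b\leq4$ or $b=4$. For $b\leq3$ we obtain the families $\II_d$, where $|D_1|$ is free and its smooth members are connected of genus $6-d$. For $b=4$ we obtain the families $\III_d$, where $D_1=C\sqcup B$ with $B$ in the free system $|2C+2nF|$. Since $H$ is very ample, all these covers exist, and so do those of the families $\I_1$ and $\I_4$.
\end{proof}

\subsection{The Infinitesimal Torelli Property}
The ITP is the injectivity of the cup product map
\[
\rho\colon H^1(\Theta_X)\longrightarrow\mathrm{Hom}\big(H^0(K_X),H^1(\Omega^1_X)\big).
\]
We combine the decomposition by characters used in \cite{PZ,GP} with a Koszul sequence, in the spirit of \cite{LWP}.

\begin{theorem}\label{thm:itp}
Let $X\ra Y$ be an admissible cover.
\begin{enumerate}
\item If $p_g=1$ and $X$ is minimal, then $\ker\rho=0$ if and only if $K_X=0$.
\item If $p_g=2$, then $\ker\rho\simeq H^0(\Theta_Y(-\log D_1))$.
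\item If $p_g=3$, then $\ker\rho=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $i\in I$, contraction with $\omega_i$ identifies $\Theta_X(R_i)$ with $\Omega^1_X$ and multiplies characters by $\chi_i$. Therefore
\[
\ker\rho=\bigcap_{i\in I}N_i,\qquad N_i=\ker\big(H^1(\Theta_X)\ra H^1(\Theta_X(R_i))\big).
\]
The space $N_i$ is the cokernel of $H^0(\Omega_X^1)\ra H^0(\Omega^1_X|_{R_i})$, and the action of $\sigma_i$ splits $\Omega^1_X|_{R_i}$ as $\omega_{R_i}\oplus\oo_{R_i}(-R_i)$. Since $q(Y_i)=0$, no non-zero $1$-form is $\sigma_i$-invariant. Hence $H^0(\omega_{R_i})$ embeds in $N_i$.

This proves (1). If $R_3=0$, then $N_3=0$. If $R_3\neq0$, each of its components $R$ has $2g(R)-2=2K_XR\geq0$, so $N_3\neq0$.

Assume now $p_g\geq2$. The invariant parts of $\pi_*\Theta_X$ and $\pi_*\Theta_X(R_i)$ are $\Theta_Y(-\log D)$ and $\Theta_Y(-\log(D_j+D_k))$, as one sees in local coordinates. In particular
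\begin{equation}\label{eq:novf}
H^0(\Theta_Y(-\log(D_j+D_k)))=0\qquad\text{for }i\in I.
\end{equation}
Since $D$ has normal crossings, the sequence
\[
0\ra\Theta_Y(-\log D)\ra\Theta_Y(-\log(D_1+D_3))\oplus\Theta_Y(-\log(D_1+D_2))\ra\Theta_Y(-\log D_1)\ra0
\]
is exact. Together with \eqref{eq:novf} it gives
\begin{equation}\label{eq:inv}
(N_2\cap N_3)^G\simeq H^0(\Theta_Y(-\log D_1)).
\end{equation}

Let $p_g=2$. The invariant part of $\pi_*(\Omega^1_X|_{R_i})$ is $\omega_{D_i}$, and its $\chi_k$-part is $\oo_{D_i}(-L_k)$. So the $\chi_i$-part of $N_i$ is a quotient of $H^0(\omega_{D_i})$ for $i=2,3$, and the $\chi_1$-part of $N_3$ is a quotient of $H^0(\oo_{D_3}(K_Y))$. The first two spaces have dimension $h^0(K_Y+H)=p_g(Y_1)=0$. Thus every component $B$ of $D_3$ is rational. Moreover $B^2=BD_3=BD_2\geq0$, so $K_YB<0$, and the third space vanishes too. Hence $\ker\rho$ consists of invariant classes, and (2) follows from \eqref{eq:inv}.

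Let $p_g=3$. Each $D_j\in|-K_Y|$ is connected, since $h^1(K_Y)=0$. So $H^0(\Omega_Y^1(\log D_j))=0$ by the residue sequence. As $\Theta_Y(-\log D_1)\simeq\Omega^1_Y(\log D_1)$, the space \eqref{eq:inv} vanishes. The subsheaves $\Theta_X(R_i)$ and $\Theta_X(R_j)$ of $\Theta_X(R_i+R_j)$ intersect in $\Theta_X$, so $N_i\cap N_j$ is a subquotient of $H^0(\Theta_X(R_i+R_j))$. Contraction with $\omega_i$ identifies the $\chi_i$-part of the last space with $H^0(\Omega_X^1(R_j))^G=H^0(\Omega^1_Y(\log D_j))=0$. This holds for every $i$, and (3) follows.
\end{proof}

\begin{corollary}\label{cor:itp}
For the covers of Table \ref{table}, $\ker\rho$ has dimension $3$ in the family $\III_8$. It has dimension $1$ in the family $\III_7$, and for the members of $\II_6$ such that $D_1$ is the graph of $y\mapsto y^3$. It is zero in all other cases.
\end{corollary}
\begin{proof}
Let $p_g=2$. A vector field tangent to $D_1$ vanishes on every irrational component of $D_1$. If there is such a component, the field is zero. This is clear on $\PP^2$. On $\FF_n$ the field must be vertical, and then it vanishes at three points of the general fibre.

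In the family $\II_6$, $D_1$ is the graph of a map $\PP^1\ra\PP^1$ of degree $3$. The field vanishes at its critical points, so it can be non-zero only if there are exactly two of them. In $\III_7$ we get the Lie algebra of the stabilizer of a conic and a point outside it, and in $\III_8$ that of $\Aut(\PP^1)$.
\end{proof}

We will use the following consequence to tell two covers apart.

\begin{lemma}\label{lem:apart}
Consider covers in Table \ref{table}. Let each $D_i$, $i\in I$, be very general in a linear system of dimension greater than $h^0(\Theta_Y(-\log D_1))$. Then the rational transcendental Hodge structures of the $S_i$, $i\in I$, are pairwise non-isomorphic. If $X'$ is a cover in the same family with $S_i'\simeq S_i$ for $i\in I$, then every isomorphism $X\ra X'$ is $G$-equivariant.
\end{lemma}
\begin{proof}
Let $i\neq j$ be in $I$. Moving $D_i$ does not change $S_i$. By \eqref{eq:novf} these deformations embed in $N_i^G$, and by \eqref{eq:inv} they do not all lie in $N_j$. So the period of $S_j$ varies. Only countably many periods give a fixed rational Hodge structure, and the first claim follows. An isomorphism $X\ra X'$ then pulls back $\omega_i'$ to a multiple of $\omega_i$, and Remark \ref{rem:unique} applies.
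\end{proof}

\subsection{The integral Hodge structure}\label{subsec:lattice}
Let $X$ be a cover in Table \ref{table}. We write
\[
\Lambda\otimes\Q=V_0\oplus V_1\oplus V_2\oplus V_3,
\]
where $V_0=\pi^*H^2(Y,\Q)$ and $G$ acts on $V_i$ by $\chi_i$. We set $\Lambda^0=\ker\pi_*=\Lambda\cap(V_1\oplus V_2\oplus V_3)$.

All three surfaces $S_i$ are simply connected. Indeed, if $p_g=2$, then $S_1$ is regular and $K_{S_1}\cdot\pi_1^*H<0$, so $S_1$ is rational. Let $U_i\subset H^2(S_i)$ be the orthogonal complement of the exceptional curves of $S_i\ra Y_i$. Let $T_i\subset U_i$ be the sublattice on which $\iota=-1$.

Let $X_i^\circ$ be the complement in $X$ of small invariant balls around the isolated fixed points of $\sigma_i$. Then $H_2(X_i^\circ)=H_2(X)$, and the image of $H_2(X_i^\circ/\sigma_i)$ in $H_2(S_i)$ is $U_i$. So $p_{i*}$ defines a map $\Lambda\ra U_i$. Note that $U_i$ embeds in $H_2(Y_i)$, which is the quotient of $H_2(S_i)$ by the exceptional curves. The adjoint map $p_i^*\colon U_i\otimes\Q\ra V_0\oplus V_i$ is an isomorphism of Hodge structures. It multiplies the form by $2$, and $p_i^*p_{i*}=1+\sigma_i$.

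In every family, each $D_l$ is congruent to $H$ modulo $2\Pic(Y)$, and each component of $D$ is congruent to $0$ or $H$. Hence $H_2(Y,D_l;\Z/2)$ and $H_2(Y,D_j\cup D_k;\Z/2)$ embed in
\[
Q=H_2(Y,D;\Z/2).
\]
Put $Q_l=H_2(Y,D_l;\Z/2)$, and let $Q_0=\Pic(Y)/(2\Pic(Y)+\Z H)$ be the image of $H_2(Y)$ in $Q$. Then
\begin{equation}\label{eq:Q}
(Q_1+Q_2+Q_3)/Q_0=\bigoplus_l Q_l/Q_0=\bigoplus_l H_1(D_l,\Z/2).
\end{equation}
Applying \eqref{eq:mu} to $Y_i\ra Y$ we obtain homomorphisms $\mu_i\colon T_i\ra Q$. The next result refines the rational decomposition of \cite[Theorem 1.1(5)]{GP}.

\begin{prop}\label{prop:lattice}
Let $X$ be a cover in Table \ref{table}.
\begin{enumerate}
\item For $i\in I$ we have $p_{i*}\Lambda=U_i$. Hence $p_i^*U_i=(1+\sigma_i)\Lambda$ and $p_i^*U_i^\vee=\Lambda^{\sigma_i}$.
\item The map $H_2(S_i)\ra H_2(Y)$ is surjective, $U_i^\iota=\pi_i^*\Pic(Y)$, and $\mu_i(T_i)=Q_j+Q_k$.
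\item The map $(p_{1*},p_{2*},p_{3*})$ identifies $\Lambda^0$ with
\[
\{(t_1,t_2,t_3)\in T_1\oplus T_2\oplus T_3:\ \mu_1(t_1)+\mu_2(t_2)+\mu_3(t_3)=0\},
\]
endowed with the form $\frac12(t_1^2+t_2^2+t_3^2)$.
\item $\pi_*\Lambda=\{x\in\Pic(Y): xH\text{ is even}\}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The curve $R_i$ is ample, so $H_1(X_i^\circ,R_i)=H_1(X,R_i)=0$ by the Lefschetz theorem. Lemma \ref{lem:onto} gives the first assertion, and with it the second. The third follows by duality, as $\Lambda$ is unimodular.

(2) The curve $D_j\cup D_k$ is connected and $H_1(Y_i)=0$. So Lemma \ref{lem:onto} applies to $Y_i\ra Y$ and gives the surjectivity. Dually, $\pi_i^*\Pic(Y)$ is primitive, so it equals $U_i^\iota$.

By functoriality $\mu_i$ factors through $H_2(Z_i,D_j\sqcup D_k;\Z/2)$, so its image lies in $Q_j+Q_k$. Conversely, let $c$ be a $2$-chain of $S_i$ with boundary in the fixed curve. Then $(1-\iota)c$ is a cycle, and $\mu_i$ sends its class to that of $\pi_{i*}c$. The boundary of $c$ can be prescribed, since $H_1(S_i)=0$. The cycles $c$ give all of $Q_0$, by the surjectivity just proved.

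(3) Triangulate $Y$ so that the $D_l$ are subcomplexes, and lift the triangulation to the covers. Let $C^0(X)$ be the kernel of $\pi_*$ on chains. We claim that the sequence
\[
0\ra C^0(X)\ra C^-(Y_1)\oplus C^-(Y_2)\oplus C^-(Y_3)\ra C(Y,D;\Z/2)\ra0
\]
is exact, where the last map is the sum of the maps $(1-\iota)c\mapsto\pi_{i*}c$. This can be checked over each simplex of $Y$.
\begin{itemize}
\item Over a simplex not contained in $D$, the first term is the augmentation ideal of $\Z[G]$ and the second is $\Z^3$. The basis $1-\sigma_1,1-\sigma_2,1-\sigma_3$ maps to $(0,1,1),(1,0,1),(1,1,0)$. These form a basis of the vectors with even sum.
\item Over a simplex contained in $D_i$ only, $C^0(X)\ra C^-(Y_i)$ is an isomorphism and the other terms vanish.
\item Over a double point of $D$ all the terms vanish.
\end{itemize}
Since $H_3(Y)=0$, the homology sequence contains
\[
\ker\big(H_2(X)\ra H_2(Y)\big)\ra\bigoplus_i\ker\big(H_2(Y_i)\ra H_2(Y)\big)\ra Q .
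\]
The first map takes values in $\bigoplus T_i$, and its kernel is the torsion subgroup. This proves (3).

(4) By \eqref{eq:K}, $\pi_*v\cdot H=2vK_X$ is even. By (1) and (2), $\pi_*\Lambda$ contains $\pi_*p_3^*U_3^\vee=2\Pic(Y)$. It remains to show that a class $x$ having even intersection with all of $\pi_*\Lambda$ vanishes in $Q_0$. Such a class satisfies $\frac12\pi^*x\in\Lambda$. Choose $y\in H_2(S_3)$ mapping to $x$, and let $\bar y\in U_3^\vee$ be its orthogonal projection. Then $p_3^*\bar y-\frac12\pi^*x$ lies in $\Lambda^0$ and corresponds to $(0,0,(1-\iota)y)$. By (3), $\mu_3((1-\iota)y)=0$, and this is the class of $x$ in $Q_0$.
\end{proof}

\begin{rem}\label{rem:split}
Let $B\subset Y$ be a smooth rational curve which meets $D_j\cup D_k$ only at $m\geq1$ points of $D_j\cap D_k$, transversally to both curves. Then $B$ splits in $Y_i$. Accordingly $\pi^*B=B_++B_-$, where $B_+$ and $B_-$ meet transversally, and only over the $m$ points. The class $\delta_B=B_+-B_-$ satisfies
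\[
\delta_B\in\Lambda\cap V_i,\qquad\delta_B^2=4B^2-4m,\qquad\delta_B\equiv\pi^*B\bmod2\Lambda .
\]
Two such curves give orthogonal classes if they are disjoint, or if they meet only at one point of $D_j\cap D_k$, transversally.
\end{rem}

\subsection{The Mumford--Tate conjecture}

\begin{prop}\label{prop:mt}
Let $X$ be an admissible cover, defined over a finitely generated subfield of $\CC$. Then the Mumford--Tate conjecture holds for $H^2(X)$, and the Tate conjecture holds for $X$.
\end{prop}
\begin{proof}
We follow \cite{GP}. We may replace the field by a finite extension. The projectors of $G$ then split the Andr\'e motive of $H^2(X)$ into copies of $\Q(-1)$ and the transcendental motives of the K3 surfaces $S_i$, $i\in I$, whatever their Picard numbers are. These motives are abelian and satisfy the Mumford--Tate conjecture \cite{A1,A2}. The abelian motives satisfying the conjecture are closed under direct sums \cite{Com}. The Tate conjecture follows by the Lefschetz theorem on $(1,1)$-classes.
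\end{proof}

\section{The families for which global Torelli holds}\label{sec:global}

Throughout this section $X$ and $X'$ belong to the same family, which is one of
\[
\I_1,\ \I_4,\ \II_2,\ \II_3,\ \IV_2,\dots,\IV_7,\ \IV_8'.
\]
Equivalently, either $\nu\leq7$, or $\nu=8$ and $H$ is divisible by $2$.

\begin{theorem}\label{thm:global}
If there is a polarized Hodge isometry $\Lambda\ra\Lambda'$, then $X\simeq X'$.
\end{theorem}

\subsection{Roots}\label{subsec:roots}
A \emph{root} is an algebraic class $v\in\Lambda$ with $v^2=-2$ and $vK_X=0$. Roots are not effective, but they may exist. Let $\Gamma$ be the group of polarized Hodge isometries of $\Lambda$; it is finite, by the Hodge--Riemann relations. Let $W\subset\Gamma$ be the normal subgroup generated by the reflections in the roots.

Fix $i\in I$. Let $e_1,\dots,e_\nu\subset S_i$ be the exceptional curves and let $h=\pi_i^*H$. Since $H$ is ample,
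\begin{equation}\label{eq:ample}
\text{the only $(-2)$-classes of $\NS(S_i)$ orthogonal to $h$ are the $\pm e_a$.}
\end{equation}
One of $D_j,D_k$ lies in $|H|$, so $h-\sum e_a$ is divisible by $2$. Two values of $\nu$ need additional notation.

\medskip

{\bf The case $\nu=6$.} There is a class $\alpha\in\Pic(Y)$ with $\alpha^2=-2$, $\alpha H=0$ and $\alpha\equiv H$ mod $2$. It is $C-F$ for $\II_2$, and it is $\ell$ minus the three exceptional curves for $\IV_6$. By \eqref{eq:K}, $\frac12\pi^*\alpha$ is a root in $V_0$. We denote its reflection by $s_\alpha$.

\medskip

{\bf The case $\nu=7$.} There is a unique class $E\in\Pic(Y)$ with $E^2=-1$, $EH=1$ and $E\equiv H$ mod $2$. It is a $(-1)$-curve, and $ED_l=1$ for all $l$. Let $Y\ra\bar Y$ be its contraction and let $\bar D_l$ be the image of $D_l$. For $\II_3$ we obtain a quartic and two conics in $\PP^2$. For $\IV_7$ we obtain three anticanonical curves in $\FF_0$. The curves $\bar D_l$ are smooth, and the image of $E$ is their only common point.

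Put $e_0=\pi_i^*E$ and $\bar h=h+e_0$. Then $e_0^2=-2$ and $e_0+\dots+e_7$ is divisible by $2$. The class $\bar h$ is nef and big. Contracting the curves orthogonal to it gives the double cover $\bar Y_i$ of $\bar Y$ branched on $\bar D_j\cup\bar D_k$. These curves are all $\iota$-invariant, unless $E$ passes through a point of $D_j\cap D_k$. This happens for at most one $i$, and then $\iota$ exchanges exactly two of the curves. Their difference corresponds under $p_i^*$ to the class $\delta_E$ of Remark \ref{rem:split}. Since $\delta_E^2=-8$ and $\delta_E\equiv\pi^*H\equiv0$ mod $2\Lambda$, the class $\frac12\delta_E$ is a root.

\medskip

If $\nu\neq7$ we set $\bar Y=Y$, $\bar D_l=D_l$, $\bar Y_i=Y_i$ and $\bar h=h$.

\begin{lemma}\label{lem:roots}
Every root lies in one of the spaces $V_l$. Moreover:
\begin{enumerate}
\item If $p_g=2$, then $\Lambda\cap V_1$ is the root lattice $0$, $2A_1$, $A_3$, $A_3$ for $K_X^2=1,2,3,4$ respectively. In the last case the sum of two orthogonal roots of this lattice is congruent to $K_X$ modulo $2\Lambda$.
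\item Apart from those in (1), there is at most one pair $\pm v$ of roots, and there is none unless $\nu\in\{6,7\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v=\sum v_l$ be a root, with $v_l\in V_l$. The $v_l$ are algebraic and orthogonal to $K_X$, so they lie in a negative definite space. For $i\in I$ the number $(p_{i*}v)^2=2(v_0^2+v_i^2)$ is even, lies between $-4$ and $0$, and is not $-2$ by \eqref{eq:ample}. So $v_0+v_i$ is $0$ or $v$. Taking $i=2$ and $i=3$ gives the first claim.

(1) Comparing the Euler numbers of $S_1$ and $Z_1$ gives $\dim V_1=b_2(Y)+K_X^2-2$, which is $0,2,3,3$ respectively. For $\II_2$ and $\II_3$ apply Remark \ref{rem:split} to the fibres through the points of $D_2\cap D_3$. For $\I_4$ apply it to the lines joining one of these points to the other three. We obtain an orthogonal basis of $V_1$ made of classes $\delta_a$ of square $-4$, all congruent modulo $2\Lambda$. For $\I_4$ they are congruent to $\pi^*\ell=K_X$. The classes $\frac12(\pm\delta_a\pm\delta_b)$, $a\neq b$, are roots and span $2A_1$ or $A_3$. These lattices have no proper even overlattice, while $K_X^\perp$ is even. Finally, the sum of two orthogonal roots is some $\pm\delta_a$.

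(2) Let $i\in I$ and let $v\in V_0\oplus V_i$ be a root. By Proposition \ref{prop:lattice}(1), $v=p_i^*u$ with $u\in U_i^\vee$ and $u^2=-1$. There is a set $J\subset\{1,\dots,\nu\}$ such that
\[
y=u+\tfrac12\textstyle\sum_{a\in J}e_a\in\NS(S_i).
\]
Since $y^2=-1-|J|/2$ is even and differs from $-2$ by \eqref{eq:ample}, we have $|J|=6$. So $\nu\geq6$. Also $\nu\neq8$, for otherwise $\sum e_a$ is divisible by $2$ and we could replace $J$ by its complement.

Suppose that $v^*\neq\pm v$ is a second root in $V_0\oplus V_i$, with data $u^*,J^*,y^*$. We choose its sign so that $uu^*\in\{0,-\frac12\}$. The set $J\cap J^*$ has $6$ or $5$ elements, and $yy^*=uu^*-|J\cap J^*|/2$ is an integer. So $yy^*=-3$ and $(y-y^*)^2=-2$, against \eqref{eq:ample}.

Thus each $V_0\oplus V_i$, $i\in I$, contains at most one pair of roots. This concludes the proof if there is a root in $V_0$, in particular if $\nu=6$. If $\nu=7$ and $v\in V_i$, then $y-\frac12(e_0+\dots+e_7)$ is a $(-2)$-class orthogonal to $\bar h$ which is not $\iota$-invariant. We saw that this is possible for at most one $i$.
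\end{proof}

\subsection{Equivariant isometries}

\begin{lemma}\label{lem:aut}
Exclude the families $\IV_2,\dots,\IV_5$. An automorphism $a$ of $(\bar Y,\bar D_1)$ acting trivially on $H_2(\bar Y,\bar D_1;\Z/2)$ is the identity.
\end{lemma}
\begin{proof}
Let $p_g=2$. Then $\bar D_1$ is a plane quintic, a plane quartic, or a curve of bidegree $(3,3)$, so it is not hyperelliptic. The action of $a$ on $H_1(\bar D_1)$ has finite order and is trivial modulo $2$. By Minkowski's lemma its square is trivial, and then $(1\pm a)/2$ are integral orthogonal projectors. Since a Jacobian is indecomposable as a principally polarized abelian variety, $a$ acts as $\pm1$. The sign $-1$ occurs only for hyperelliptic curves. So $a$ is the identity on $\bar D_1$, hence on $\bar Y$.

Let $p_g=3$. Then $\bar Y$ is $\FF_0$ or the del Pezzo surface of degree $6$. It has two or three conic bundles, whose classes $L$ are distinct modulo $2$ and have degree $2$ on $\bar D_1$. By Lemma \ref{lem:w}, $a$ fixes each $L$ and each square root of $L|_{\bar D_1}$. These square roots are the four ramification points of $\bar D_1\ra\PP^1$. So $a$ acts trivially on the base of each conic bundle. Two of the bundles define a birational map to $\PP^1\times\PP^1$, and therefore $a=1$.
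\end{proof}

\begin{theorem}\label{thm:equiv}
Every $G$-equivariant polarized Hodge isometry $\phi\colon\Lambda\ra\Lambda'$ has the form $f_*\circ w$, where $f\colon X\ra X'$ is a $G$-equivariant isomorphism and $w\in W$.
\end{theorem}
\begin{proof}
{\bf Step 1: the K3 quotients.} Let $i\in I$. By Proposition \ref{prop:lattice}(1), $\phi$ induces a Hodge isometry $\phi_i\colon U_i\ra U_i'$ commuting with $\iota$. By Proposition \ref{prop:lattice}(2), it induces an isometry $\phi_0\colon\Pic(Y)\ra\Pic(Y')$, independent of $i$, with $\phi_0(H)=H'$. If $\nu=7$, then also $\phi_0(E)=E'$.

Let $N$ be the primitive closure of the span of the $e_a$, including $e_0$ if $\nu=7$. Then $\phi_i$ maps $N^\perp$ onto $N'^\perp$, and so induces an isometry between the discriminant forms of $N$ and $N'$. We show that this isometry comes from a permutation of the $e_a$, after replacing $\phi_i$ by $\phi_is_\alpha$ if necessary when $\nu=6$. This replacement does not change $\phi_i|_{T_i}$.

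If $\nu\leq6$, then $N=\bigoplus\Z e_a$ by (K1). Its discriminant group is $(\Z/2)^\nu$, and a vector with $m$ non-zero entries has square $-m/2$ modulo $2$. An isometry sends the basis vectors $x_a$ to pairwise orthogonal vectors with $1$ or $5$ non-zero entries. For $\nu\leq5$ these must be the $x_a$. For $\nu=6$ they are either the $x_a$ or the $x_a+\mathbf 1$, where $\mathbf 1=\sum x_a$. The element $\mathbf 1$ corresponds to $\frac12\pi_i^*\alpha\in U_i^\vee$, so $s_\alpha$ acts by $x_a\mapsto x_a+\mathbf 1$.

If $\nu\in\{7,8\}$, then $N$ is spanned by the eight classes $e_a$ and their half sum, again by (K1). Its discriminant group consists of the vectors of even weight in $(\Z/2)^8$, modulo $\mathbf 1$. The orthogonal group is $O_6^+(2)$, which has order $8!$, and the permutations act faithfully. So they give the whole group.

Consequently $\phi_i|_{N^\perp}$ extends to a Hodge isometry $\psi_i\colon H^2(S_i)\ra H^2(S_i')$. It commutes with $\iota$ and sends $\bar h$ to $\bar h'$. By (K3), $\psi_iw_i$ is induced by an isomorphism $S_i\ra S_i'$, where $w_i$ is a product of reflections in curves orthogonal to $\bar h$. By uniqueness $w_i$ commutes with $\iota$, and so does the isomorphism. Hence it descends to $\bar Y_i\ra\bar Y_i'$ and to an isomorphism
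\[
g_i\colon(\bar Y,\bar D_j\cup\bar D_k)\longrightarrow(\bar Y',\bar D_j'\cup\bar D_k').
\]
Let $\bar\mu_i\colon T_i\ra H_2(\bar Y,\bar D_j\cup\bar D_k;\Z/2)$ be the push-forward of $\mu_i$. It factors through the map $T_i\ra H_2(\bar Y_i)$, and $w_i$ changes a class only by curves contracted in $\bar Y_i$. Therefore
\begin{equation}\label{eq:compat}
\bar\mu_i'\circ\phi_i=g_{i*}\circ\bar\mu_i\qquad\text{on }T_i .
\end{equation}

\medskip

{\bf Step 2: the maps $g_i$ coincide.} In the families $\IV_2,\dots,\IV_5$ every $g_i$ induces $\phi_0$. This suffices, since the automorphisms of a del Pezzo surface of degree at most $5$ act faithfully on its Picard group.

In the other families, take any $\bar m\in H_2(\bar Y,\bar D_1;\Z/2)$ and lift it to $m\in Q_1$. By Proposition \ref{prop:lattice}(2) there are $t_2\in T_2$ and $t_3\in T_3$ with $\mu_2(t_2)=\mu_3(t_3)=m$. By Proposition \ref{prop:lattice}(3), $(0,t_2,t_3)\in\Lambda^0$. Hence $(0,\phi_2t_2,\phi_3t_3)\in\Lambda'^0$, that is, $\mu_2'(\phi_2t_2)=\mu_3'(\phi_3t_3)$. By \eqref{eq:compat},
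\[
g_{2*}\bar m=g_{3*}\bar m\quad\text{in }H_2(\bar Y',\bar D';\Z/2).
\]
The curve $\bar D_1$ has positive genus. Taking boundaries we see that $g_2(\bar D_1)=g_3(\bar D_1)$, and this curve can only be $\bar D_1'$. The curves $\bar D_l'$ are irreducible and congruent modulo $2$, so the equality holds in $H_2(\bar Y',\bar D_1';\Z/2)$. Lemma \ref{lem:aut} now gives $g_2=g_3$. If $p_g=3$, then $g_1=g_2$ by symmetry.

The common map sends each $\bar D_l$ to $\bar D_l'$. If $\nu=7$ it sends the common point of these curves to the common point of the $\bar D'_l$. So it lifts to $Y\ra Y'$, and then to a $G$-equivariant isomorphism $X\ra X'$.

\medskip

{\bf Step 3: the remaining ambiguity.} We may now assume that $X'=X$ and that every $g_i$ is the identity. Then $\phi$ acts on $V_0$ as $1$ or, if $\nu=6$, possibly as $s_\alpha$. For $i\in I$ we have $\phi_i=\pm w_i^{-1}$ on $T_i$. For $t\in T_i$, the class $w_i(t)-t$ is an anti-invariant combination of curves orthogonal to $\bar h$. So $w_i$ acts on $V_i$ trivially or as the reflection in the root $\frac12\delta_E$. After composing $\phi$ with elements of $W$ and of $G$, we may assume that it is the identity on $V_0\oplus V_2\oplus V_3$.

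If $p_g=2$, then $\phi$ acts trivially on the discriminant group of $\Lambda\cap V_1$. By Lemma \ref{lem:roots}(1) it belongs to the Weyl group of this lattice.

If $p_g=3$, then $\phi=\pm1$ on $V_1$. With the minus sign, $\phi(v)=-\sigma_1v+\frac12\pi^*\pi_*v$ for all $v$. Then $\frac12\pi^*\pi_*\Lambda\subset\Lambda$, so any two classes of $\pi_*\Lambda$ have even intersection. But $Y$ has two conic classes with intersection $1$, and they lie in $\pi_*\Lambda$ by Proposition \ref{prop:lattice}(4). Hence $\phi=1$.
\end{proof}

\subsection{Arbitrary isometries}

\begin{lemma}\label{lem:faithful}
The homomorphism $\Aut(X)\ra\Gamma/W$ is injective.
\end{lemma}
\begin{proof}
Let $\tau$ be in the kernel. It fixes each $\omega_i$, so it commutes with $G$ by Remark \ref{rem:unique}. For $i\in I$ it induces a symplectic automorphism of $S_i$ of finite order, which permutes the $e_a$. By Lemma \ref{lem:roots}, its action on $U_i$ is trivial or a reflection, and the latter requires $\nu\leq7$. So its invariant lattice has corank at most $7$, and it is the identity by (K2). Thus $\tau\in\langle\sigma_2\rangle\cap\langle\sigma_3\rangle=\{1\}$.
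\end{proof}

We regard $\Aut(X)$ as a subgroup of $\Gamma$. An embedding $G\ra\Gamma$ is called \emph{geometric} if it is obtained from the action of $G$ on some member $X'$ of the family, by means of a polarized Hodge isometry $\Lambda\ra\Lambda'$. Conjugates of geometric embeddings are geometric.

\begin{prop}\label{prop:recognize}
A geometric embedding with image in $\Aut(X)\cdot W$ has image in $\Aut(X)$. The resulting action of $G$ makes $X$ an admissible cover in the same family.
\end{prop}
\begin{proof}
Write $K=K_X$. Let $\sigma\in\Gamma$ be the image of $\sigma_i$, where $i\in I$, and write $\sigma w=\tau$ with $w\in W$ and $\tau\in\Aut(X)$. By Lemma \ref{lem:roots} for $X'$, every root is an eigenvector of $\sigma$. So $\sigma$ commutes with $w$, and $\tau^2=w^2$. By Lemma \ref{lem:faithful}, $\tau^2=w^2=1$. Hence $w$ is the product of the reflections in $r\geq0$ orthogonal roots $v_1,\dots,v_r$. By Lemma \ref{lem:roots}, $r\leq3$.

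Let $R$ be the fixed curve of $\tau$. The fixed curve of $\sigma_i$ on $X'$ is canonical. Comparing \eqref{eq:lef} for the two involutions gives
\begin{equation}\label{eq:R}
R^2\geq K^2-2r,\qquad R\equiv K+v_1+\dots+v_r\bmod2\Lambda .
\end{equation}
The involution $\tau$ acts on $H^0(K)$ as $\sigma$ does. So it fixes a non-zero $2$-form, and this form vanishes on $R$.

\medskip

{\bf The curve $R$ is the whole divisor of this form.} Suppose it is not. Since $K$ is ample and $KR\equiv K^2$ mod $2$, we have $0\leq KR\leq K^2-2$. The Hodge index theorem and \eqref{eq:R} give $r\geq2-2/K^2$. So $r\geq1$, and $r\geq2$ if $K^2\geq3$. For $p_g=3$ this contradicts Lemma \ref{lem:roots}. We are left with $\II_2$, $\II_3$ and $\I_4$.

For these families $\pi_1(Y\setminus D)$ is abelian \cite{Nori}, since the $D_l$ are smooth, transversal and have positive self-intersection. Hence $\pi_1(X)$ is the kernel of $H_1(Y\setminus D,\Z/2)\ra G$, cf.\ \cite{Cat84}. It has order $2^\epsilon$, where $\epsilon=1$ for $\I_4$ and $\epsilon=0$ otherwise. The lattice $U_i'$ has rank $22-\nu$ and discriminant $2^{\nu-2\epsilon}$, with $\nu=K^2+4$. By Proposition \ref{prop:lattice}(1),
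\[
2^{\lambda(\sigma)}=[(1+\sigma)\Lambda:2\Lambda^\sigma]=[U_i':2U_i'^\vee]=2^{14-2K^2+2\epsilon}.
\]
Moreover $\lambda(\tau)\leq\lambda(\sigma)+r$ and $b_2(X)+2=36-K^2$. By \eqref{eq:lef}, $\tau$ has $KR+4$ isolated fixed points. By Lemma \ref{lem:smith}, the total Betti number $b$ of its fixed locus satisfies
\[
b\geq8+3K^2-2r-8\epsilon .
\]
For $\I_4$ we have $r\leq2$. So $b\geq8$ for $\II_2$ and $\I_4$, and $b\geq11$ for $\II_3$. There are three possibilities.
\begin{itemize}
\item $KR=0$. Then $R=0$ and $b=4$, a contradiction.
\item $KR=1$, in the family $\II_3$. Then $R$ is irreducible with $R^2\leq0$, so it has genus at most $1$. Hence $b\leq9$, a contradiction.
\item $KR=2$, in the family $\I_4$. Then $r=2$, and $R=2\beta$ in $\Lambda$ by \eqref{eq:R} and Lemma \ref{lem:roots}(1). Here $\beta^2\equiv K\beta=1$ mod $2$. This contradicts the inequalities $0\leq R^2\leq1$, given by \eqref{eq:R} and the Hodge index theorem.
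\end{itemize}

\medskip

{\bf The element $w$ is trivial.} Now $R\in|K|$, so $\sum v_a\in2\Lambda$ by \eqref{eq:R}. Half of this sum lies in the even lattice $K^\perp$ and has square $-r/2$. As $r\leq3$, we get $r=0$.

\medskip

{\bf The quotient.} We have shown that the embedding defines an action of $G$ on $X$. For $i\in I$, the involution $\tau_i$ corresponding to $\sigma_i$ fixes the whole divisor of its invariant $2$-form. So $X/\tau_i$ is a K3 surface. If $p_g=2$, then $\tau_1=-1$ on $H^0(K)$, so $p_g(X/\tau_1)=0$.

Let $B_l$ be the fixed curve of $\tau_l$, and let $k_l$ be the number of its isolated fixed points. At a point fixed by $G$, two of the involutions are reflections and the third has an isolated fixed point. So $k_i\geq B_jB_k$, and $X/G$ is smooth if equality holds for all $i$. If $p_g=3$, both sides equal $K^2$. If $p_g=2$, then by \eqref{eq:lef} the inequalities read $KB_1-4\geq K^2$ for $i=1$, and $K^2+4\geq KB_1$ for $i=2,3$. So they are equalities.

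The smooth surface $X/G$ is regular and has a non-zero effective anti-bicanonical divisor, so it is rational. By Proposition \ref{prop:lattice}(1) and (2), its Picard lattice is determined by the action of $G$ on $\Lambda$, so it is isometric to $\Pic(Y')$. This lattice, $p_g$ and $K^2$ distinguish the present family from all the others in Table \ref{table}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $P$ be a Sylow $2$-subgroup of $\Aut(X)\cdot W$ containing $G$, and let $\gamma\in\Gamma$ normalize $P$. The embedding $\sigma\mapsto\gamma\sigma\gamma^{-1}$ is geometric and has image in $P$. By Proposition \ref{prop:recognize} it gives $X$ a second structure of cover in the same family. The isometry $\gamma$ is equivariant from the first structure to the second. By Theorem \ref{thm:equiv}, $\gamma\in\Aut(X)\cdot W$.

So $P$ is a Sylow subgroup of its own normalizer in $\Gamma$. A proper subgroup of a $2$-group is properly contained in its normalizer, so $P$ is a Sylow subgroup of $\Gamma$.

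Now a polarized Hodge isometry $\Lambda\ra\Lambda'$ gives a geometric embedding. By Sylow's theorem we can compose the isometry with an element of $\Gamma$, so that the image of the embedding lies in $P$. By Proposition \ref{prop:recognize}, the isometry is then equivariant for a structure of cover on $X$ in the same family. Theorem \ref{thm:equiv} gives $X\simeq X'$.
\end{proof}

\section{The families for which global Torelli fails}\label{sec:fail}

In this section we consider the other nine families. In all of them $Y$ is $\PP^2$ or $\FF_n$, and $H$ is not divisible by $2$.

\begin{theorem}\label{thm:fail}
Each of the families $\II_4,\II_5,\II_6,\III_5,\dots,\III_8,\IV_8,\IV_9$ contains non-isomorphic surfaces $X$, $X'$ related by a $G$-equivariant polarized Hodge isometry. In the families $\II_6,\III_5,\dots,\III_8$ such an $X'$ exists for general $D_1$ and very general $D_2,D_3$, so generic global Torelli fails.
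\end{theorem}

\subsection{Extension of isometries}
The counterexamples are obtained by changing $D_3$ only. For such a change it is enough to control the sublattice $\Lambda^0$.

\begin{prop}\label{prop:extend}
Let $X$ and $X'$ be covers of the same surface $Y$, in one of these nine families, with $D_1'=D_1$ and $D_2'=D_2$. Let $\psi_i\colon T_i\ra T_i'$ be Hodge isometries, with $\psi_3=1$, whose sum maps $\Lambda^0$ onto $\Lambda'^0$. Then there is a $G$-equivariant polarized Hodge isometry $\Lambda\ra\Lambda'$.
\end{prop}
\begin{proof}
Let $\Psi\colon\Lambda\otimes\Q\ra\Lambda'\otimes\Q$ be given by the identity of $H^2(Y,\Q)$ and by the $\psi_i$. It is an equivariant rational Hodge isometry, and it preserves the canonical class. Put
\[
\Lambda^e=\{v\in\Lambda:\pi_*v\in2\Pic(Y)\}.
\]
By Proposition \ref{prop:lattice}(1) and (2), $\Lambda^e=\Lambda^0+p_3^*U_3^\vee$. Since $S_3'=S_3$ and $\psi_3=1$, we have $\Psi(\Lambda^e)=\Lambda'^e$. If $Y=\PP^2$, then $\Lambda^e=\Lambda$ by Proposition \ref{prop:lattice}(4), and we are done.

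If $Y=\FF_n$, then $\Lambda^e$ has index $2$. Take $v\in\Lambda\setminus\Lambda^e$ and put $x=\pi_*v$. The classes having even intersection with $x$ are those congruent to $0$ or $H$ modulo $2$. The vector $\Psi v$ lies in $(\Lambda'^e)^\vee=\Lambda'+\frac12\pi'^*\Pic(Y)$, so we can write
\[
\Psi v=v'+\tfrac12\pi'^*\beta,\qquad v'\in\Lambda',\ \beta\in\Pic(Y).
\]
If $x\beta$ is even, then $\frac12\pi'^*\beta\in\Lambda'$ by \eqref{eq:K}. So $\Psi(\Lambda)\subset\Lambda'$, and equality holds by unimodularity.

Let $p_g=3$. The congruences $v^2\equiv vK_X$ and $v'^2\equiv v'K_{X'}$ give $x\beta+\beta^2\equiv H\beta$ mod $2$. Since $H=-K_Y$, the number $x\beta$ is even.

Let $p_g=2$, and suppose that $x\beta$ is odd. Apply Remark \ref{rem:split} to a fibre $F$ through a point of $D_2\cap D_3$. We get $\delta=2F_+-\pi^*F\in V_1$, with $\delta^2=-4$ and $F_+\in\Lambda^e$. The reflection $s(u)=u+\frac12(u\delta)\delta$ is an equivariant rational Hodge isometry fixing $K_X$. It preserves $\Lambda^e$, because $u\delta\equiv\pi_*u\cdot F$ mod $2$. As $F$ is not congruent to $0$ or $H$, the number $v\delta\equiv xF$ is odd. Therefore
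\[
\Psi s(v)\equiv\Psi v+\tfrac12\Psi\delta\equiv\Psi v+\tfrac12\pi'^*F\bmod\Lambda' .
\]
Replacing $\Psi$ by $\Psi s$ replaces $\beta$ by $\beta+F$, and $x(\beta+F)$ is even.
\end{proof}

\subsection{The covers with $p_g=2$}

\begin{proof}[Proof of Theorem \ref{thm:fail} for $p_g=2$]
We look for an involution $a$ of $(Y,D_1)$ which acts trivially on $\Pic(Y)$, and which acts with rational quotient on the irrational component of $D_1$, if there is one. It exists in the following cases.
\begin{itemize}
\item Every member of $\III_d$. In suitable coordinates $C$ is $y=\infty$, the rest of $D_1$ is $y^2=f(x)$, and $a(x,y)=(x,-y)$.
\item The members of $\II_4$ with $D_1\colon x^2f(y)=g(y)$, where $f,g$ are general cubics. Here $a(x,y)=(-x,y)$.
\item The members of $\II_5$ for which $D_1$ is a plane cubic $y^2=f(x)$ and $Y$ is the blow up of a general point of the line $y=0$. Here $a(x,y)=(x,-y)$.
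\item The members of $\II_6$ with $D_1\colon x=y(y^2+t)/(ty^2+1)$. Here $a(x,y)=(-x,-y)$. The critical points are the roots of $ty^4+(3-t^2)y^2+t$, and their cross-ratio is not constant. So these curves give infinitely many $6$-dimensional orbits of $\Aut^0(Y)$ in $|D_1|\simeq\PP^7$. Hence the general $D_1$ is of this form.
\end{itemize}

Such an involution acts trivially on $Q_1$. Indeed, a class of even degree on $D_1$ is congruent modulo $2$ to $0$ or to $K_Y+D_1$. By Lemma \ref{lem:w} it is enough that $a$ fix the $2$-torsion bundles and the theta characteristics of $D_1$. On the irrational component this follows from the formula $M+a^*M=(\deg M)\,g^1_2$.

Take $D_2,D_3$ very general, and let $X'$ be the cover branched on $D_1$, $D_2$ and $a(D_3)$. The involution $a$ lifts to an isomorphism $S_2\ra S_2'$. Let $\psi_2$ be the induced isometry, so that $\mu_2'\psi_2=a_*\mu_2=\mu_2$; note that $Q_2=Q_3=Q_0$, so all the $\mu_i$ take values in $Q_1$. Let $\psi_1$ be the parallel transport along a path from $D_3$ to $a(D_3)$, through smooth curves transversal to $D_2$. It is a Hodge isometry, since $T_1$ is of type $(1,1)$. It is induced by an isotopy of $Y$ and $\mu_1$ takes values in $Q_0$, so $\mu_1'\psi_1=\mu_1$. By Propositions \ref{prop:lattice}(3) and \ref{prop:extend} we obtain the required isometry.

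Suppose that $X\simeq X'$. Since $\dim|H|>3$, Lemma \ref{lem:apart} applies. So there is $g\in\Aut(Y,D_1,D_2)$ with $g(D_3)=a(D_3)$. This group is finite by \eqref{eq:novf}, and $D_3$ is general in a very ample system. Hence $g=a$. But $a$ does not preserve the general curve $D_2$.
\end{proof}

\subsection{The covers with $p_g=3$}

\begin{proof}[Proof of Theorem \ref{thm:fail} for $p_g=3$]
We use a Klein four-group $\{1,a_1,a_2,a_3\}$ of birational maps of $Y$. We choose $D_l$ very general in a linear system which defines, birationally, the quotient by $a_l$.

For $\IV_9$, let $a_l$ change the sign of the coordinate $x_l$ of $\PP^2$. Let $D_l$ have equation $x_l^2u+c=0$, where $u$ and $c$ are a linear and a cubic form in the other two coordinates. The only base point of this system is a coordinate point, at which the general member is smooth.

For $\IV_8$, view $\FF_1$ as the blow up of the point $(0:0:1)$ in the plane with coordinates $(x_0:x_1:z)$. Fix a quadratic form $r(x_0,x_1)$ with distinct roots, and put
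\[
\begin{array}{ll}
a_1\colon z\mapsto-z,&\quad D_1\colon u_1z^2+c=0,\\
a_2\colon z\mapsto-r/z,&\quad D_2\colon u_2(z^2-r)+b_2z=0,\\
a_3\colon z\mapsto r/z,&\quad D_3\colon u_3(z^2+r)+b_3z=0.
\end{array}
\]
Here $u_l,b_l,c$ are forms in $x_0,x_1$ of degrees $1,2,3$. The first system is free on $\FF_1$. The other two have as base points the two points $z=r=0$, where their general members are smooth with varying tangent. The map $a_1$ is biregular, while $a_2$ and $a_3$ become biregular after blowing up these two points.

In both cases $D_1,D_2,D_3$ define a smooth cover $X$, by Bertini's theorem. Let $X'$ be the cover branched on $D_1$, $D_2$ and $D_3'=a_1(D_3)=a_2(D_3)$. We have isomorphisms $f_i\colon Z_i\ra Z_i'$ preserving the branch curves: $f_3$ is the identity, $f_2$ is induced by $a_1$, and $f_1$ is induced by $a_2$. For $f_1$ we use that the points of indeterminacy of $a_2$ lie in $D_2\cap D_3$ and in $D_2\cap D_3'$. The two isomorphisms $D_l\ra D_l'$ obtained by restricting the $f_i$ differ by $a_l|_{D_l}$. Let $\psi_i\colon T_i\ra T_i'$ be induced by lifts of the $f_i$, with $\psi_3=1$.

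We check that $\Lambda^0$ is mapped onto $\Lambda'^0$. By \eqref{eq:Q} and Lemma \ref{lem:w}, the linear forms on $Q_1+Q_2+Q_3$ are given by the data $(L,M_1,M_2,M_3)$ with $2M_l=L|_{D_l}$. Here $L=0$ for $\IV_9$, and $L\in\{0,F\}$ for $\IV_8$. The composition of such a form with $\mu_i$ is the composition of the map \eqref{eq:mu} for $S_i\ra Z_i$ with
\[
w(L,M_j\sqcup M_k)\in H^2(Z_i,D_j\sqcup D_k;\Z/2).
\]
All the $f_i$ preserve $L$. The involution $a_l|_{D_l}$ has rational quotient, and for $\IV_8$ it is the involution defined by $F|_{D_l}$. So it fixes $M_l$. Hence the two isomorphisms $D_l\ra D'_l$ send $M_l$ to the same bundle $M_l'$. Thus the $\psi_i$ transform the equations of $\Lambda^0$ in Proposition \ref{prop:lattice}(3) into those of $\Lambda'^0$, and Proposition \ref{prop:extend} applies.

Suppose that $X\simeq X'$. By Lemma \ref{lem:apart}, there is an element $g$ of the finite group $\Aut(Y,D_1,D_2)$ with $g(D_3)=a_1(D_3)$. Since $D_3$ is general, $a_1g$ preserves every member of its linear system. So $a_1g\in\{1,a_3\}$, that is, $g\in\{a_1,a_2\}$. But $a_1$ does not preserve $D_2$. The map $a_2$ does not preserve $D_1$ in the case $\IV_9$, and it is not biregular in the case $\IV_8$.
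\end{proof}

\section{The families for which only generic global Torelli holds}\label{sec:generic}

In this last section we treat the families $\II_4$, $\II_5$, $\IV_8$ and $\IV_9$.

\begin{theorem}\label{thm:generic}
Let $X$ be a very general member of one of these families, and let $X'$ be any member of the same family. If there is a Hodge isometry $\Lambda\ra\Lambda'$, then $X\simeq X'$.
\end{theorem}

The difficulty is that each $Z_i$ admits many contractions onto $Y$. We have to show that only one choice is compatible with the other K3 quotients.

\subsection{Reduction to the surfaces $Z_i$}
Write $X\sim X'$ if for every $i\in I$ there is an isomorphism $f_i\colon Z_i\ra Z_i'$ with $f_i(D_j)=D_j'$ and $f_i(D_k)=D_k'$.

\begin{lemma}\label{lem:sim}
Under the hypotheses of Theorem \ref{thm:generic}, $X\sim X'$ after renumbering the divisors $D_i'$, $i\in I$.
\end{lemma}
\begin{proof}
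Let $i\in I$. The pairs $(D_j,D_k)$ depend on $10,9,10,10$ moduli in the four families respectively, and this equals $\rk T_i-2$. The period map of these pairs is an immersion, because its differential is the inclusion $H^1(\Theta_X(R_i))^G\subset H^1(\Omega^1_X)$ from the proof of Theorem \ref{thm:itp}. So $T_i$ is the transcendental lattice of $S_i$ for very general $X$. By Lemma \ref{lem:apart}, the simple Hodge structures $V_i$, $i\in I$, are pairwise non-isomorphic.

Comparing dimensions, we see that the transcendental part of $\Lambda'\otimes\Q$ is the whole of $\bigoplus_{i\in I}V_i'$. Hence, after renumbering, the isometry maps $V_i$ to $V_i'$. By Proposition \ref{prop:lattice}(2) and (3), $T_i=p_{i*}(\Lambda\cap\bigoplus_{l\in I}V_l)$. So we get Hodge isometries $T_i\ra T_i'$.

The N\'eron--Severi lattices of $S_i$ and $S_i'$ are the invariant lattices of $\iota$, so they are $2$-elementary. By (K4) and (K3), $S_i\simeq S_i'$. Any isomorphism commutes with $\iota$, since $\iota$ is $1$ on the N\'eron--Severi lattice and $-1$ on the transcendental lattice. So it descends to $f_i\colon Z_i\ra Z_i'$, preserving the branch locus. The numbering of the branch curves is respected, since they are distinguished by their genus if $p_g=2$, and by their $j$-invariants if $p_g=3$.
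\end{proof}

In these families $Y$ is defined over $\Q$, and the covers are parametrized by an open subset $\mathcal P$ of $|D_1|\times|H|\times|H|$. We call $X$ \emph{generic} if it lies in no proper subvariety of $\mathcal P$ defined over $\Q$.

\begin{lemma}\label{lem:galois}
Let $X$ be generic.
\begin{enumerate}
\item The automorphisms of $\CC$ which fix the point of $\mathcal P$ defining $X$ act on the sets $D_j\cap D_k$, $i\in I$, as the full product $\prod_{i\in I}\mathfrak S_\nu$ of symmetric groups.
\item If $X'\sim X$, then $X'$ is isomorphic to a generic cover.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The group in question contains the monodromy group over $\mathcal P$. The latter surjects on each factor, by the uniform position theorem \cite[Chapter III]{ACGH}. A loop around a general triple for which $D_j$ and $D_k$ are tangent gives a transposition in the $i$-th factor and the identity in the others. The conjugates of these elements generate the product.

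(2) By Corollary \ref{cor:itp}, the kernel of the differential of the period map on $\mathcal P$ is everywhere the tangent space to the orbit of $\Aut(Y)$. So each equivalence class is a countable union of orbits. All orbits have the same codimension $m$, by \eqref{eq:novf}.

Suppose that the orbit of $X'$ contains no generic point. Then it lies in a proper invariant subvariety defined over $\Q$. So it contains a point defined over an algebraically closed field $\Bbbk$ of transcendence degree less than $m$. All the conjugates of $X$ over $\Bbbk$ are equivalent to $X'$. Thus the orbit of $X$ has countably many conjugates over $\Bbbk$, and is therefore defined over $\Bbbk$. Then $X$ is defined over a field of transcendence degree less than $m+\dim\Aut(Y)=\dim\mathcal P$, a contradiction.
\end{proof}

We also need the order of $\Aut(Y,D_1)$ for generic $X$:
\begin{equation}\label{eq:aut}
|\Aut(Y,D_1)|=18\ \text{ for }\IV_9,\qquad|\Aut(Y,D_1)|=1\ \text{ for }\II_4,\ \II_5,\ \IV_8 .
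\end{equation}
The first group is that of a general plane cubic. For $\II_5$ and $\IV_8$ we get its subgroup fixing a general point of the plane, respectively of the cubic. For $\II_4$, the pair $(D_1,F|_{D_1})$ is a general curve of genus $2$ with a general class of degree $3$, and the hyperelliptic involution moves such a class.

\begin{prop}\label{prop:descend}
Let $X$ be generic and $X'\sim X$. Then the isomorphisms $f_i$ can be chosen so that they descend to automorphisms of $Y$.
\end{prop}

We prove this in the next two subsections. We denote by $x_1,\dots,x_\nu$ the points of $D_j\cap D_k$, and by $c_a\subset Z_i$ the exceptional curve over $x_a$.

\subsection{The family $\II_4$}
By symmetry it suffices to treat $f_2$. Let $\Bbbk$ be the algebraic closure of the field of definition of $D_1$ and $D_2$. Call a class in $\Pic(Z_2)$ \emph{constant} if its restriction to $D_1$ is defined over $\Bbbk$.

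Let $L-\sum m_ac_a$ be constant, with $L\in\Pic(Y)$. The monodromy of $D_3$ exchanges any two points $x_a,x_b$ and fixes the others. So $(m_a-m_b)(x_a-x_b)=0$ in $\Pic(D_1)$. As $(x_a,x_b)$ is a generic point of $D_1\times D_1$ over $\Bbbk$, we get $m_a=m_b$. Hence the constant classes lie in the rank $3$ lattice $\Pic(Y)\oplus\Z\sum c_a$. On $Z_2$ we have $D_1^2=4$, $D_3^2=-4$ and $D_1D_3=0$. So at most two constant classes $\xi$ satisfy
\begin{equation}\label{eq:xi}
\xi D_1=3,\qquad\xi D_3=1,\qquad\xi^2=0 .
\end{equation}
One of them is $F$.

The curve of genus $2$ over $D_1$ exhibits $S_2$ as a double plane. The covering involution commutes with $\iota$, so it descends to an automorphism $\kappa$ of $(Z_2,D_1,D_3)$. It acts on $D_1$ as the hyperelliptic involution. Therefore $\kappa^*F$ is a second constant solution of \eqref{eq:xi}, different from $F$.

The class $f_2^*F$ satisfies \eqref{eq:xi} too. Its restriction to $D_1$ differs from that of $f_3^*F$ by an automorphism of $D_1$, and $Z_3$ is defined over $\Bbbk$. So $f_2^*F$ is constant. After replacing $f_2$ by $f_2\kappa$ if necessary, we have $f_2^*F=F$. The $c_a$ are exactly the components of the reducible fibres of $|F|$ which meet $D_3$, and the same holds on $Z_2'$. Hence $f_2$ descends to $Y$. \qed

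\subsection{The families $\II_5$, $\IV_8$ and $\IV_9$}
Let $i\in I$. The surface $Z_i$ has an elliptic fibration with $D_j$ and $D_k$ contained in fibres. Its relatively minimal model $J_i$ is the blow up of the base points of a generic pencil of plane cubics. If $p_g=3$, then $J_i=Z_i$. In the family $\II_5$, the surface $Y$ is the blow up of a point $p\in\PP^2$, the curve $D_1$ is a cubic not passing through $p$, and $D_2,D_3$ are cubics with a node at $p$. In this case $Z_i$ is the blow up of $J_i$ at $p$. In all cases $f_i$ induces an isomorphism $J_i\ra J_i'$.

The lattice $\Xi_i=K_{J_i}^\perp/\Z K_{J_i}$ is of type $E_8$. By genericity it embeds, by restriction, in $\Pic^0$ of a smooth fibre in the branch locus, and this fibre has general modulus. This has two consequences. First,
\begin{equation}\label{eq:pm}
\text{every automorphism of $(Z_i,D_j,D_k)$ acts on $\Xi_i$ as $\pm1$.}
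\end{equation}
Second, all the fibres of $J_i$ are irreducible. So the sections form a torsor under the Mordell--Weil group $\Xi_i$, see \cite{Sh}. The translations and the inversion preserve each fibre and fix the nodes, so they lift to $Z_i$.

The differences of $\nu$ disjoint sections form a root system of type $A_{\nu-1}$ in $\Xi_i$. Since $\Aut(A_{\nu-1})=\pm\mathfrak S_\nu$, this root system determines the set of sections up to translation and inversion. Let $\Delta_i$ be the root system of $c_1,\dots,c_\nu$. We conclude:
\begin{equation}\label{eq:frame}
\text{if $f_i^*\Delta_i'=\Delta_i$, then $f_i$ can be modified so that it descends to $Y$.}
\end{equation}

Let $\Sigma$ be the set of all tuples $(f_i^*\Delta_i')_{i\in I}$, for all $X'\sim X$ and all choices of the $f_i$. We show that $(\Delta_i)_{i\in I}$ is its only element.

The set $\Sigma$ is preserved by the automorphisms of $\CC$ fixing $X$. By Lemma \ref{lem:galois}(1) it is invariant under the product of Weyl groups $\prod_iW(\Delta_i)$. By Lemma \ref{lem:galois}(2) the same argument applies to every $X'\sim X$, and the $f_i$ identify $\Sigma'$ with $\Sigma$. So $\Sigma$ is also invariant under $\prod_iW(f_i^*\Delta_i')$.

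Suppose that $f_i^*\Delta_i'\neq\Delta_i$ for some $i$. The root system $f_i^*\Delta_i'$ is irreducible of rank at least $7$. So it contains a root $\delta$ which is neither in $\Delta_i$ nor orthogonal to $\Delta_i$, and the reflection $s_\delta$ moves $\Delta_i$. Let $\mathcal R$ be the orbit of $\Delta_i$ under the group generated by $W(\Delta_i)$ and $s_\delta$. Then $\Sigma$ contains every tuple whose $i$-th entry is in $\mathcal R$ and whose other entries are the $\Delta_l$.

If $\nu=8$, then $|\mathcal R|\geq2$. If $\nu=9$, the roots outside $\Delta_i$ are the $\pm(\ell-c_a-c_b-c_c)$, and up to sign they form one orbit of $\mathfrak S_9$. So the group generated is $W(E_8)$, and $|\mathcal R|=|W(E_8)|/(2\cdot9!)=960$. We now reach a contradiction.

\medskip

{\bf The families $\IV_8$ and $\IV_9$.} Say $i=1$. Let $X''$ realize a tuple $(\Delta,\Delta_2,\Delta_3)$ with $\Delta\in\mathcal R$. By \eqref{eq:frame}, $X''$ is isomorphic to the cover branched on $D_1,D_2,g(D_3)$ for some $g\in\Aut(Y,D_1)$. By \eqref{eq:pm}, the cover $X''$ determines $\Delta$. Hence $|\mathcal R|\leq|\Aut(Y,D_1)|$, which contradicts \eqref{eq:aut}.

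\medskip

{\bf The family $\II_5$.} Say $i=3$. Let $X''$ realize the pair $(\Delta_2,s\Delta_3)$, where $s$ is the reflection in $\ell-c_1-c_2-c_3$. By \eqref{eq:frame} applied to $f_2$, the pairs $(D_1'',p)$ and $(D_1,p)$ are projectively equivalent. On the other hand, $s\Delta_3$ is the root system of the nine sections contracted in the plane model of $J_3$ given by the quadratic transformation centred at $x_1,x_2,x_3$. So this transformation takes $(D_1,p)$ to a pair projectively equivalent to $(D_1'',p)$, hence to $(D_1,p)$.

The triple $(x_1,x_2,x_3)$ is a generic point of $D_1^3$ over the field of definition of $(D_1,p)$. So the same conclusion holds for a general triple of points of $D_1$. Let the triple tend to a non-collinear one for which the line $x_1x_2$ passes through $p$. In the limit the image of $D_1$ is still a smooth cubic, and the image of $p$ lies on it, because the line $x_1x_2$ is contracted to a point of this cubic. But $\mathrm{PGL}_3$ acts properly on the pairs made of a smooth cubic and a point. So the orbit of $(D_1,p)$ is closed, and it contains no pair with the point on the cubic. This is a contradiction.

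\medskip

Hence $f_i^*\Delta_i'=\Delta_i$ for all $i\in I$, and Proposition \ref{prop:descend} follows from \eqref{eq:frame}. \qed

\begin{proof}[Proof of Theorem \ref{thm:generic}]
A very general cover is generic. By Lemma \ref{lem:sim} and Proposition \ref{prop:descend}, for $i\in I$ there is $g_i\in\Aut(Y)$ with $g_i(D_j)=D_j'$ and $g_i(D_k)=D_k'$. We may assume that $g_3=1$. Then $g_2\in\Aut(Y,D_1)$. Outside the family $\IV_9$, \eqref{eq:aut} gives $g_2=1$, so $X'=X$.

In the family $\IV_9$, the maps $g_2$ and $g_1$ lie in the finite groups $\Aut(Y,D_1)$ and $\Aut(Y,D_2)$, and $g_1(D_3)=g_2(D_3)$. Since $D_3$ is general with respect to $D_1$ and $D_2$, we get $g_1=g_2$. This automorphism sends each $D_l$ to $D_l'$, so $X\simeq X'$.
\end{proof}

\end{document}
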